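\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XA}{\mathscr{X}}
\newcommand{\ZA}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

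\begin{document}

\title{Multiplier ideals for the resultant of a projective curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F18, 14H51, 14C05, 14E18, 13P15}
\keywords{Chow forms, resultants, log canonical thresholds, multiplier ideals, linear stability, Brill--Noether theory}

\begin{abstract}
We compute the log canonical threshold of the resultant, or Chow form, of every smooth linearly semistable curve. It equals $1-g/d$ for a curve of genus $g$ embedded by a complete linear series of degree $d\geq 2g+1$, and $1/2$ for a canonical curve. We then relate the singularities of the Chow hypersurface in the Grassmannian to the Brill--Noether theory of pencils. For an arbitrary smooth curve and a general line bundle of degree $d\geq 2g+1$, this hypersurface is log canonical if and only if all jet schemes of the spaces of non-constant maps from the curve to $\PP^1$ have the expected dimension. More precisely, its threshold is $1-\eps/d+O(1/d^2)$, where $\eps$ measures the excess in these dimensions. For a general curve we deduce that all multiplier ideals of the resultant with exponent less than one are explicit powers of an ideal of $2\times 2$ minors.
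\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An irreducible complex variety $X\subset\PP^r$ of dimension $n$ is determined by a single polynomial, its \defi{Chow form} or \defi{resultant}, which vanishes on the $(n+1)$-tuples of linear forms having a common zero on $X$ \cite[Chapter~3]{GKZ}. The singularities of a polynomial $F$ are measured by its \defi{multiplier ideals} $\JJ(F^{\lambda})$, and in particular by its \defi{log canonical threshold} $\lct(F)$, the smallest $\lambda$ for which $\JJ(F^{\lambda})$ is a proper ideal. For $X=\PP^n$ the resultant is the generic determinant, whose multiplier ideals are part of a complete theory \cite{Joh,HV}. For a rational normal curve it is Sylvester's resultant, which is log canonical because its Newton polytope has a squarefree vertex \cite[Chapter~12]{GKZ}. There are also many determinantal expressions for Chow forms \cite{ES}, and formulas for the multiplicities of the classical resultant \cite{DTZ}. Much less is known about thresholds, although Lee \cite{Lee} proved that a variety of degree $d$ is Chow stable once the hypersurface cut out by its Chow form in the Grassmannian has threshold greater than $(r+1)/d$. We know of no earlier computation for non-planar curves of positive genus.

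We take up this problem for smooth curves. Let $C\subset\PP^r$, $r\geq 2$, be a smooth, connected, non-degenerate curve of genus $g$ and degree $d$. We put $L=\OO_C(1)$, and let $V\subseteq H^0(C,L)$ be the $(r+1)$-dimensional space of linear forms. The resultant $\Res(f,h)$ is an irreducible polynomial on $\XA=V\oplus V$, and it is a form of degree $d$ in the $2\times 2$ minors of the matrix with rows $f,h$. It therefore defines a divisor $\ZA$ in the Grassmannian $\GG$ of two-dimensional subspaces of $V$, the \defi{Chow hypersurface}, which parametrizes the pencils with a base point. For an effective divisor $B$ on $C$ we write $V(-B)\subseteq V$ for the forms vanishing on $B$, and we set
\begin{equation}\label{eq:theta}
 \theta=\min\left\{\frac{\dim V/V(-B)}{\deg B}\ :\ B\neq 0,\ V(-B)\neq 0\right\}.
\end{equation}
A hyperplane section shows that $\theta\leq r/d$, and equality is Mumford's condition of \defi{linear semistability} \cite{Mum}.

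\begin{theorem}\label{thm:lct-res}
We have $\theta\leq\lct(\Res)\leq\min\{2\theta,\ r/d\}$. In particular, if $C$ is linearly semistable then
\[ \lct(\Res)=\frac{r}{d}.\]
\end{theorem}

By the Riemann--Roch and Clifford theorems, canonical curves and curves embedded by a complete linear series of degree $d\geq 2g+1$ are linearly semistable. Their resultants thus have thresholds $1/2$ and $1-g/d$ respectively, whatever the moduli of the curve.

The value $r/d$ comes from the pairs of proportional forms, which do not correspond to points of $\GG$. The threshold of $\ZA$ is a finer invariant, and it does vary with the curve. To describe it, we let $M_e$ denote the scheme of morphisms $C\to\PP^1$ of degree $e\geq 1$, whose expected dimension is $\nu(e)=2e+1-g$. We write $J_m(M_e)$ for its $m$-th jet scheme, and define
\begin{equation}\label{eq:eps}
 \eps(C)=\sup\left\{\frac{\dim J_m(M_e)}{m+1}-\nu(e)\ :\ m\geq 0,\ e\geq 1,\ M_e\neq\emptyset\right\}.
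\end{equation}
This number is finite and non-negative (see Section~\ref{subsec:maps}), and it does not involve an embedding of $C$.

\begin{theorem}\label{thm:lct-chow}
Let $C$ be any smooth projective curve of genus $g\geq 1$, embedded by the complete linear series of a general line bundle $L$ of degree $d\geq 2g+1$. We have
\begin{equation}\label{eq:two-bounds}
 1-\frac{\eps(C)}{d-2g+2}\ \leq\ \lct(\GG,\ZA)\ \leq\ 1-\frac{\eps(C)}{d}.
\end{equation}
In particular, $(\GG,\ZA)$ is log canonical if and only if $\eps(C)=0$. The upper bound holds for every $L$ of degree $d\geq 2g+1$.
\end{theorem}

It follows that $\eps(C)$ is the limit of $d\cdot(1-\lct(\GG,\ZA))$ as $d\to\infty$. The equality $\eps(C)=0$ holds when $C$ satisfies the Gieseker--Petri condition for pencils, hence for a general curve \cite{Gie}. In the other direction, it forces every non-empty $M_e$ to be a local complete intersection of the expected dimension. When these schemes are normal and of the expected dimension, it says exactly that they have log canonical singularities \cite{EM}. For a curve of genus $g\geq 2$ and gonality $\gamma$ we have
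\begin{equation}\label{eq:gonality}
 g+2-2\gamma\ \leq\ \eps(C)\ \leq\ g-\gamma,
\end{equation}
so the largest value $g-2$ is attained precisely by hyperelliptic curves. As an application, (\ref{eq:two-bounds}) and (\ref{eq:gonality}) show that the hypothesis of Lee's criterion is satisfied by every curve of genus $g\geq 2$, for $L$ general of degree $d>2(g-1)^2$.

When $\eps(C)=0$ we obtain all the multiplier ideals of the resultant. Let $I\subset\CC[\XA]$ be the ideal of $2\times 2$ minors, and put $I^a=\CC[\XA]$ for $a\leq 0$. Since $\JJ(\Res^{\lambda+1})=\Res\cdot\JJ(\Res^{\lambda})$, it is enough to consider $\lambda<1$.

\begin{theorem}\label{thm:multiplier}
In the setting of Theorem~\ref{thm:lct-chow}, suppose that $\eps(C)=0$ (for instance, that $C$ is general). We have
\begin{equation}\label{eq:multiplier}
 \JJ(\Res^{\lambda})=I^{\,\lfloor\lambda d\rfloor-d+g+1}\quad\mbox{for }0<\lambda<1.
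\end{equation}
If instead $\eps(C)>0$, then (\ref{eq:multiplier}) fails for $\lambda$ close to $1$.
\end{theorem}

For a general curve there are therefore exactly $g$ jumping numbers in $(0,1)$, namely $1-j/d$ for $1\leq j\leq g$. The zeroth Hodge ideal of the resultant, which is the multiplier ideal with exponent slightly less than $1$ \cite[Proposition~10.1]{MP}, equals $I^g$.

Two small cases illustrate Theorem~\ref{thm:lct-chow}. If $C$ is hyperelliptic of genus $3$, the pencils whose moving part is the $g^1_2$ form a $\PP^{d-5}$ inside $\GG$. This locus has codimension $d-3$, and $\ZA$ has multiplicity at least $d-2$ along it, so $\ZA$ is not log canonical, in agreement with $\eps(C)=1$. If $C$ is non-hyperelliptic of genus $4$ with a unique $g^1_3$, then every non-empty $M_e$ has the expected dimension, but $M_3$ is a $\operatorname{PGL}_2$-torsor over $\Spec\CC[x]/(x^2)$. We get $\dim J_m(M_3)=3(m+1)+\lfloor(m+1)/2\rfloor$ and $\eps(C)=1/2$, so the Chow hypersurface detects the non-reduced structure.

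Both lower bounds are proved by letting the zeros of $f$ move in a family $\Gamma$ over a discrete valuation ring. Prescribing the orders of a section at the points of $\Gamma$ defines an ideal in $\OO_{\Gamma}$, and the quotient by this ideal is filtered by structure sheaves of divisors on $C$, which we call its \defi{layers}. For Theorem~\ref{thm:lct-res} we apply (\ref{eq:theta}) to each layer, in the spirit of Mumford's proof that linear stability implies Chow stability \cite{Mum}. For Theorem~\ref{thm:lct-chow} we observe that layers of small degree impose independent conditions, while the remaining ones are few and are controlled by the jets of $M_e$. This relies on the jet-theoretic description of thresholds in \cite{Mus,EMY}, which Zhu \cite{Zhu} used earlier to study Brill--Noether loci. Our results leave open the lower bound in (\ref{eq:two-bounds}) for special choices of $L$, as well as the case of higher-dimensional varieties (see Remark~\ref{rem:higher}).

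\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects facts about thresholds, jets and spaces of maps, and introduces layers. Section~\ref{sec:grass} compares the singularities of $\Res$ with those of $\ZA$. We prove Theorem~\ref{thm:lct-res} in Section~\ref{sec:stability}, and Theorems~\ref{thm:lct-chow} and~\ref{thm:multiplier} in Section~\ref{sec:pencils}.

\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\CC$. In the first two subsections $Y$ is a smooth variety, $y\in Y$ is a closed point, and $\Delta$ is a non-zero effective divisor on $Y$.

\subsection{Thresholds and log discrepancies}\label{subsec:lct}

We write $A(v)$ for the log discrepancy of a divisorial valuation $v$ with center on $Y$, so that $\lct(Y,\Delta)=\inf_v A(v)/v(\Delta)$. We write $\lct_y(Y,\Delta)$ for the threshold in a small neighborhood of $y$. The following facts can be found in \cite[Chapter~9]{Laz}.
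\begin{enumerate}
\item[(T1)] Local thresholds are preserved by smooth pull-back. On a product, the sum of the pull-backs of log canonical divisors from the factors is log canonical.
\item[(T2)] If $\mu:Y'\to Y$ is proper and birational, with $Y'$ smooth, then $\JJ(\lambda\Delta)=\mu_*\big(\OO_{Y'}(K_{Y'/Y})\otimes\JJ(\lambda\mu^*\Delta)\big)$.
\item[(T3)] If $F\not\subseteq\Delta$ is a connected fiber of a smooth morphism $Y\to P$ to a smooth variety, then $\lct_y(F,\Delta|_F)\leq\lct_y(Y,\Delta)$ for all $y\in F$. For a general fiber, equality holds at every $y\in F$.
\end{enumerate}

It will be convenient to express log discrepancies as lengths. Suppose that $Y$ is an affine space with coordinates $x_1,\dots,x_n$. Let $K$ be a finite extension of $\CC(Y)$, and let $O\subset K$ be the valuation ring of an extension of $v$. We write $t$ for a uniformizer and $\ord$ for the valuation with $\ord(t)=1$, so that $\ord$ restricts to $b\cdot v$ for some $b>0$. The $\CC$-derivations of $O$ that preserve $tO$ form a free $O$-module $\Theta$ of rank $n$, dual to the module of logarithmic differentials. We have
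\begin{equation}\label{eq:A-length}
 b\cdot A(v)=\len\operatorname{coker}\big(\Theta\lra O^n,\ \ \xi\mapsto(\xi x_1,\dots,\xi x_n)\big).
\end{equation}
Indeed, $A(v)$ is the order of $dx_1\wedge\dots\wedge dx_n$ with respect to a generator of the logarithmic $n$-forms at $v$. In characteristic zero such a generator remains a generator over $O$, so $b\cdot A(v)$ is the order of the determinant of the map in (\ref{eq:A-length}).

\subsection{Jets}\label{subsec:jets}

For a scheme $M$, the jet scheme $J_m(M)$ parametrizes the maps $\Spec\CC[t]/(t^{m+1})\to M$. We write $J_m(M)_y$ for the jets \defi{centered} at $y$. They depend only on the formal neighborhood of $y$, and $J_m(Y)_y$ is an affine space of dimension $m\cdot\dim Y$.
\begin{enumerate}
\item[(J1)] Let $T\subseteq J_m(Y)$ be constructible. If every arc whose $m$-jet lies in $T$ has order at least $N$ along $\Delta$, then $\codim T\geq N\cdot\lct(Y,\Delta)$. In particular, the codimension of $J_N(\Delta)_y$ in $J_N(Y)_y$ is at least $N\cdot\lct_y(Y,\Delta)-\dim Y$.
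\item[(J2)] Suppose that $\dim Y\geq 2$, and that for some constant $c$ the codimension of $J_N(\Delta)_y$ in $J_N(Y)_y$ is at least $\lambda N-c$ for all $N$. Then $\lct_y(Y,\Delta)\geq\lambda$.
\item[(J3)] Let $\pi:(Y,y)\to(\CC^s,0)$ be a holomorphic germ. Every fiber of the induced map $J_m(Y)_y\to J_m(\CC^s)_0$ has dimension at most $\dim J_m(\pi^{-1}(0))_y$.
\end{enumerate}
Here (J1) follows from Musta\c t\u a's formula for the threshold \cite{Mus}. For (J2), the hypothesis and \cite{EMY} imply that the minimal log discrepancy of $(Y,\lambda\Delta)$ at $y$ is finite, which happens only if the pair is log canonical near $y$. For (J3), the map is polynomial and commutes with rescaling $t$. Rescaling contracts the source to the constant jet, so the claim follows from the upper semicontinuity of fiber dimension.

\subsection{Spaces of maps to the line}\label{subsec:maps}

The tangent space to $M_e$ at $\varphi$ is $H^0(C,\varphi^*\OO(2))$, of dimension $\nu(e)+h^1(C,\varphi^*\OO(2))$. If this $h^1$ vanishes then $M_e$ is smooth of dimension $\nu(e)$ at $\varphi$. This is always the case for $e\geq g$, so $\eps(C)\geq 0$, and only the degrees $e<g$ can contribute positive terms to (\ref{eq:eps}). Since $\dim J_m(M_e)$ is at most $m+1$ times the largest dimension of a tangent space, we also have
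\begin{equation}\label{eq:eps-h1}
 \eps(C)\leq\max\big\{h^1(C,\varphi^*\OO(2))\ :\ \varphi\mbox{ non-constant}\big\}.
\end{equation}
By the base point free pencil trick, $H^1(C,\varphi^*\OO(2))$ is dual to the kernel of the Petri map of the pencil defining $\varphi$, so $\eps(C)=0$ for a general curve \cite{Gie}. If this group is non-zero then Clifford's theorem bounds its dimension by $g-e$. As $\gamma\leq g$ for $g\geq 2$, this proves the upper bound in (\ref{eq:gonality}). The lower bound follows from $\dim M_{\gamma}\geq 3$.

\subsection{The resultant as a determinant}\label{subsec:poisson}

We use the following form of Poisson's formula.

\begin{lemma}\label{lem:poisson}
On the open set $\{f\neq 0\}\subset\XA$, the divisor of $\Res$ is defined by the determinant of the multiplication map $h:\OO_{\dv f}\to L|_{\dv f}$.
\end{lemma}

\begin{proof}
The source and target form vector bundles of rank $d$, and the determinant has the same zeros as $\Res$. For general $f$ it is a product of $d$ pairwise non-proportional linear forms in $h$, so it vanishes to order one along the irreducible hypersurface $\Res=0$.
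\end{proof}

\subsection{The layers of an ideal}\label{subsec:layers}

Let $O\supset\CC$ be a discrete valuation ring with uniformizer $t$ and residue field $\kappa$. Let $\Gamma=\Spec R$ be a relative effective divisor on $C\times\Spec O$, and let $\fa\subseteq R$ be an ideal of finite colength. For $j\geq 0$, the quotient $t^j(R/\fa)/t^{j+1}(R/\fa)$ is a cyclic $R/tR$-module. It is thus the coordinate ring of an effective divisor $B_j$ on $C_{\kappa}$, contained in the special fiber of $\Gamma$. We call $B_0\geq B_1\geq\cdots$ the \defi{layers} of $\fa$. Their degrees add up to $\len(R/\fa)$.

\begin{lemma}\label{lem:layers}
Let $H\to R$ be a map of $O$-modules. For each $i\geq 0$, the image of $t^iH$ in $R/\fa$ has length at least
\[\sum_{j\geq i}\rk_{\kappa}\big(H/tH\lra\OO_{B_j}\big).\]
\end{lemma}

\begin{proof}
We filter the image by its intersections with the submodules $t^j(R/\fa)$. For $j\geq i$, the $j$-th graded piece contains the image of $t^jH$ in $t^j(R/\fa)/t^{j+1}(R/\fa)\simeq\OO_{B_j}$.
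\end{proof}

\section{From the resultant to the Chow hypersurface}\label{sec:grass}

We begin by isolating the contribution of the pairs of proportional forms.

\begin{lemma}\label{lem:grass}
(a) We have $\lct(\Res)=\min\{r/d,\ \lct(\GG,\ZA)\}$.

(b) If $(\GG,\ZA)$ is log canonical, then $\JJ(\Res^{\lambda})=I^{\lfloor\lambda d\rfloor-r+1}$ for $0<\lambda<1$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the tautological subbundle on $\GG$, and let $\rho:\XA'\to\GG$ be the total space of $\mathcal{S}\oplus\mathcal{S}$. The natural map $\mu:\XA'\to\XA$ is proper, and is an isomorphism away from the prime divisor $D$ where $f\wedge h=0$. Over the pairs of rank one it is the blow-up of $V(I)$, which has codimension $r$. Since $\Res$ has degree $d$ in the minors, we obtain
\[ K_{\XA'/\XA}=(r-1)D\quad\mbox{and}\quad\mu^*\dv(\Res)=dD+\rho^*\ZA.\]
Locally over $\GG$, the variety $\XA'$ is the product of $\GG$ with the space of $2\times 2$ matrices, and $D$ is the pull-back of the quadric cone of singular matrices, which is log canonical. By (T1), the pair $(\XA',(\lambda d-r+1)D+\lambda\rho^*\ZA)$ has non-negative log discrepancies if and only if $\lambda d\leq r$ and $\lambda\leq\lct(\GG,\ZA)$. This proves (a).

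Under the hypothesis of (b), the divisor $D+\rho^*\ZA$ is log canonical, so for $\lambda<1$ the multiplier ideal of $\lambda(dD+\rho^*\ZA)$ is $\OO_{\XA'}(-\lfloor\lambda d\rfloor D)$. By (T2), $\JJ(\Res^{\lambda})$ consists of the functions vanishing to order at least $\lfloor\lambda d\rfloor-r+1$ along $V(I)$. We conclude because symbolic and ordinary powers agree for ideals of maximal minors \cite{DCEP}.
\end{proof}

\begin{remark}\label{rem:higher}
For a variety of dimension $n$ and degree $d$ in $\PP^r$, the same construction bounds the threshold of the resultant from above by $(r-n+1)/d$. We do not know whether equality holds for all Veronese varieties.
\end{remark}

\section{Linear stability and the threshold of the resultant}\label{sec:stability}

This section contains the proof of Theorem~\ref{thm:lct-res}. The upper bounds are quick. One is Lemma~\ref{lem:grass}(a). For the other, let $B$ attain the minimum in (\ref{eq:theta}). At a general point of $V(-B)\oplus V(-B)$ the map in Lemma~\ref{lem:poisson} has corank at least $\deg B$. Hence $\Res$ vanishes to order at least $\deg B$ along a linear space of codimension $2\theta\cdot\deg B$, and $\lct(\Res)\leq 2\theta$.

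For the lower bound, Lemma~\ref{lem:grass}(a) and the inequality $\theta\leq r/d$ reduce us to showing that $\lct(\GG,\ZA)\geq\theta$. Since $\XA\setminus V(I)\to\GG$ is smooth and surjective, it suffices to prove that
\begin{equation}\label{eq:goal-v}
 A(v)\geq\theta\cdot v(\Res)
\end{equation}
for every divisorial valuation $v$ with center on $\XA\setminus V(I)$. We fix such a $v$.

\subsection{The zeros of the generic form}\label{subsec:zeros}

Let $(f,h)$ denote the generic point of $\XA$. We choose a finite extension $K$ of $\CC(\XA)$ over which the reduced divisor $\dv f$ splits into points $x_1,\dots,x_d$, and we use the notation $O,t,\ord,b,\Theta$ of Section~\ref{subsec:lct}. We have $f,h\in V_O=V\otimes O$, and $f$ is non-zero modulo $t$. It follows that $\Gamma=\dv f$ is a relative effective divisor on $C\times\Spec O$. The $x_i$ extend to $O$-points, and evaluation at these points embeds the coordinate ring $R$ of $\Gamma$ in $O^d$. We put
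\[\delta=\len(O^d/R).\]

Since $\Gamma$ is semilocal, it lies over an open subset of $C$ on which $L$ is trivial, and which carries an \'etale coordinate $z$. We regard sections of $L$ as functions there, and write $f'=df/dz$. Over the completion $\widehat{O}$, each local factor of $R$ has the form $\widehat{O}[z]/(P)$, where $P=\prod(z-z(x_i))$, the product running over the $x_i$ with a given reduction modulo $t$. Near that point $f$ is a unit multiple of $P$. The Vandermonde formula then gives
\begin{equation}\label{eq:different}
 \sum_{i=1}^d\ord f'(x_i)=2\delta.
\end{equation}
From Lemma~\ref{lem:poisson} we also have
\begin{equation}\label{eq:ord-res}
 \sum_{i=1}^d\ord h(x_i)=b\cdot v(\Res).
\end{equation}

\begin{lemma}\label{lem:lattice}
For integers $u_1,\dots,u_d\geq 0$, the submodule
\[\Lambda(u)=\{s\in V_O\ :\ \ord s(x_i)\geq u_i\mbox{ for all }i\}\]
satisfies $\len(V_O/\Lambda(u))\geq\theta\cdot(u_1+\dots+u_d-\delta)$.
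\end{lemma}

\begin{proof}
Let $\fa=R\cap\prod_i t^{u_i}O$. The ring $R/\fa$ embeds in $\prod_i O/t^{u_i}O$, with cokernel a quotient of $O^d/R$, so $\len(R/\fa)\geq\sum u_i-\delta$. Each layer $B_j$ of $\fa$ is contained in a hyperplane section of $C_{\kappa}$, and therefore $V\otimes\kappa\to\OO_{B_j}$ has rank at least $\theta\cdot\deg B_j$. (The bound in (\ref{eq:theta}) remains valid over $\kappa$, since a divisor violating it could be spread out and specialized to one defined over $\CC$.) As $V_O/\Lambda(u)$ is the image of $V_O$ in $R/\fa$, Lemma~\ref{lem:layers} shows that its length is at least $\theta\cdot\len(R/\fa)$.
\end{proof}

\subsection{Logarithmic derivatives}\label{subsec:log-der}

A derivation $\xi\in\Theta$ acts on $V_O$ through the coefficients. By (\ref{eq:A-length}), $b\cdot A(v)$ is the colength in $V_O\oplus V_O$ of $\{(\xi f,\xi h):\xi\in\Theta\}$. Projecting to the first factor, we get
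\begin{equation}\label{eq:two-lattices}
 b\cdot A(v)=\len(V_O/T_1)+\len(V_O/T_2),
\end{equation}
where $T_1=\{\xi f:\xi\in\Theta\}$ and $T_2=\{\xi h:\xi\in\Theta,\ \xi f=0\}$. For any $s\in V_O$, the chain rule reads
\begin{equation}\label{eq:chain}
 \xi\big(s(x_i)\big)=(\xi s)(x_i)+s'(x_i)\cdot\xi\big(z(x_i)\big).
\end{equation}

We first take $s=f$. The left side of (\ref{eq:chain}) is zero and $\xi(z(x_i))\in O$, so $T_1\subseteq\Lambda(u)$ for $u_i=\ord f'(x_i)$. (This is a form of the classical fact that equigeneric deformations lie in the conductor \cite{DH}.) Lemma~\ref{lem:lattice} and (\ref{eq:different}) give
\[\len(V_O/T_1)\geq\theta\cdot\delta.\]
Suppose next that $\xi f=0$. Since $f'(x_i)\neq 0$, the same identity shows that $\xi(z(x_i))=0$ for all $i$. Taking $s=h$ we find that $(\xi h)(x_i)=\xi(h(x_i))$, and this lies in $h(x_i)\cdot O$ because $\xi$ preserves every power of $tO$. Hence $T_2\subseteq\Lambda(u)$ for $u_i=\ord h(x_i)$, and Lemma~\ref{lem:lattice} and (\ref{eq:ord-res}) give
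\[\len(V_O/T_2)\geq\theta\cdot\big(b\cdot v(\Res)-\delta\big).\]
When we substitute the two estimates in (\ref{eq:two-lattices}) the terms involving $\delta$ cancel. This proves (\ref{eq:goal-v}), and with it Theorem~\ref{thm:lct-res}.

\medskip

The case of genus zero recovers a classical fact, which we need in the following form.

\begin{lemma}\label{lem:sylvester}
Let $W_k\simeq\CC^{2k}$ be the space of pairs of polynomials $(p,q)$ in one variable, with $p$ monic of degree $k\geq 1$ and $\deg q<k$. The divisor of $\Res(p,q)=\prod_{p(\zeta)=0}q(\zeta)$ is log canonical.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k\geq 2$ the rational normal curve of degree $k$ has $\theta=1$, so its resultant is log canonical. On the open set where the leading coefficient $f_0$ of $f$ is non-zero, the map $(f,h)\mapsto(f/f_0,\ h\bmod f)$ is a smooth surjection to $W_k$ which identifies the two resultants up to a unit. We conclude by (T1).
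\end{proof}

\section{Pencils and the singularities of the Chow hypersurface}\label{sec:pencils}

From now on $g\geq 1$, $d\geq 2g+1$ and $V=H^0(C,L)$, and we write $\eps=\eps(C)$. To prove Theorem~\ref{thm:lct-chow} we let $L$ vary. In Section~\ref{subsec:model} we show that the resulting family of Chow hypersurfaces is locally the pull-back of the divisor in Lemma~\ref{lem:sylvester}, along a map whose central fiber is one of the schemes $M_e$. The two bounds in (\ref{eq:two-bounds}) are deduced in Sections~\ref{subsec:upper} and~\ref{subsec:lower}.

\subsection{A local model}\label{subsec:model}

Let $C^{(d)}$ be the symmetric product, and consider the vector bundle over it with total space
\[ Y=\{(E,\varphi)\ :\ E\in C^{(d)},\ \varphi\in H^0(C,\OO_C(E))\}.\]
This is a smooth variety of dimension $2d+1-g$. We let $\Delta\subset Y$ be the divisor of the determinant of $\varphi:\OO_E\to\OO_E(E)$. The Abel map $Y\to\Pic^d(C)$ is smooth, and $(f,h)\mapsto(\dv f,h/f)$ identifies its fiber $Y_L$ with the quotient of $\{f\neq 0\}\subset\XA$ by scalars. By Lemma~\ref{lem:poisson} and (T1), if $y\in Y_L$ corresponds to linearly independent $f,h$, then
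\begin{equation}\label{eq:fiber-lct}
 \lct_y(Y_L,\Delta|_{Y_L})=\lct_{\langle f,h\rangle}(\GG,\ZA).
\end{equation}

For $1\leq e\leq d$ we put $k=d-e$. We let $U_e\subseteq C^{(k)}\times M_e$ be the open subscheme of pairs $(B,\varphi)$ with $B$ disjoint from $\varphi^*(\infty)$, and consider the injective morphism
\[\iota:U_e\lra Y,\qquad(B,\varphi)\mapsto(B+\varphi^*(\infty),\ \varphi).\]
The pencil corresponding to $\iota(B,\varphi)$ has base divisor $B$, and its moving part defines $\varphi$. Every pencil arises in this way, as one sees by choosing for $f$ a general member.

Fix $y=\iota(B,\varphi)$, and write $B=\sum_a k_ab_a$ with distinct points $b_a$. We choose disjoint discs around the $b_a$ that avoid the poles of $\varphi$, with coordinates $z_a$ vanishing at $b_a$. For $(E,\psi)$ close to $y$ we have $E=\Gamma+E'$, with $\Gamma$ close to $B$ and $E'$ close to $\varphi^*(\infty)$. On the $a$-th disc $\Gamma$ is the divisor of a monic polynomial $p_a(z_a)$ of degree $k_a$, and the principal part of $\psi$ is $q_a/p_a$ for a unique polynomial $q_a$ of degree less than $k_a$. We obtain a holomorphic germ
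\[\pi=(p,q):(Y,y)\lra(W,0),\qquad W=\prod_aW_{k_a}\simeq\CC^{2k},\]
where the origin of $W$ is the point $p_a=z_a^{k_a}$, $q_a=0$. Such coordinates are familiar from the factorization of spaces of quasi-maps \cite{BFGM}. We let $\Delta_W$ be the divisor of $\prod_a\Res(p_a,q_a)$, which is log canonical by Lemma~\ref{lem:sylvester} and (T1).

\begin{lemma}\label{lem:model}
(a) We have $\Delta=\pi^*\Delta_W$ near $y$.

(b) The map $\iota$ identifies the germ of $U_e$ at $(B,\varphi)$ with the analytic subspace $\{q=0\}$ of $(Y,y)$. In particular, $\pi^{-1}(0)$ is isomorphic to the germ of $M_e$ at $\varphi$.
\end{lemma}

\begin{proof}
On the $a$-th disc we trivialize $\OO_C(E)$ by multiplying with $p_a$. The section $\psi$ is then congruent to $q_a$ modulo $p_a$. Along $E'$ it generates $\OO_C(E)$, so (a) follows.

For (b) we compare deformations over a local Artin ring. For such a deformation $(\Gamma+E',\psi)$ of $y$, the equations $q=0$ say that the section $\psi$ vanishes on $\Gamma$, that is, that it comes from a section of $\OO(E')$. By Nakayama's lemma, this section and the section $1$ generate $\OO(E')$. They define a deformation of the morphism $\varphi$ whose fiber over $\infty$ is $E'$. Together with $\Gamma$, this gives an inverse to $\iota$. The last assertion follows because $p$ is a system of coordinates on $C^{(k)}$ at $B$.
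\end{proof}

\subsection{The upper bound}\label{subsec:upper}

Let $L$ be any line bundle of degree $d$. We may assume that $\eps>0$. Consider an irreducible component $T$ of some $J_m(M_e)$ with
\[\dim T=(m+1)(\nu(e)+\eta),\qquad\eta>0.\]
It suffices to show that $\lct(\GG,\ZA)\leq 1-\eta/d$. Let $\varphi$ be the center of a jet in $T$. By Section~\ref{subsec:maps} we have $e<g$, so $k=d-e\geq g$, and there is an effective divisor $B$ with $\OO_C(B)\simeq L\otimes\varphi^*\OO(-1)$. After moving $\varphi$ and $T$ by an automorphism of $\PP^1$, we have $(B,\varphi)\in U_e$, and $y=\iota(B,\varphi)$ lies in $Y_L$.

We replace $Y$ by a Zariski neighborhood of $y$ on which the threshold of $\Delta$ equals $\lct_y(Y,\Delta)$, and we replace $U_e$ by its preimage. By Lemma~\ref{lem:model}(b) the map $\iota$ is injective on jets. Since $\dim Y=\nu(e)+2k$, the image of $\big(J_m(C^{(k)})\times T\big)\cap J_m(U_e)$ is a non-empty constructible subset of $J_m(Y)$ of codimension $(m+1)(k-\eta)$. An arc extending one of these jets satisfies $q\equiv 0\pmod{t^{m+1}}$ in the local model at its center. The equation of $\Delta_W$ is homogeneous of degree $k$ in $q$, so the arc has order at least $(m+1)k$ along $\Delta$. It follows from (\ref{eq:fiber-lct}), (T3) and (J1) that
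\[\lct(\GG,\ZA)\leq\lct_y(Y,\Delta)\leq 1-\frac{\eta}{k}\leq 1-\frac{\eta}{d}.\]

\subsection{The lower bound}\label{subsec:lower}

We put $k_0=d-2g+2$ and $\lambda=1-\eps/k_0$, and we may assume that $\lambda>0$. In view of (\ref{eq:fiber-lct}), and of the equality in (T3) for general $L$, it is enough to prove that
\begin{equation}\label{eq:goal-y}
 \lct_y(Y,\Delta)\geq\lambda\quad\mbox{for every }y=\iota(B,\varphi)\mbox{ with }k=\deg B\geq 1.
\end{equation}
We fix such a point, let $L$ be its image in $\Pic^d(C)$, and write $\nu=\nu(e)$. Trivializing the vector bundle $Y\to C^{(d)}$, we get local coordinates $(p,E',x)$ at $y$, where $x\in H^0(C,L)$. The map $q$ is linear in $x$. For $p$ and $E'$ fixed at their central values, it is the restriction map $H^0(C,L)\to H^0(B,L|_B)\simeq\OO_B$.

We now fix $N$. All the jets below are centered. An $N$-jet $p$, lifted arbitrarily to an arc, defines a relative divisor over $O=\CC[[t]]$ with special fiber $B$ and coordinate ring $R=\prod_aO[z_a]/(p_a)$. The $N$-jets of $q$ form the vector space $tR/t^{N+1}R$. The next lemma compares a linear condition on $q$ with the condition that it imposes on $Y$.

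\begin{lemma}\label{lem:pullback}
Fix $p$ as above. Let $\fa\subseteq R$ be an ideal containing $t^{N+1}$, and let $\ell$ be the codimension of $\fa\cap tR$ in $tR$. In the space of $N$-jets of $(E',x)$, the set where $q(p,E',x)\in\fa$ has codimension at least $\lambda\ell-\nu-\eps$.
\end{lemma}

\begin{proof}
Let $B_j$ be the layers of $\fa$, so that $\ell=\sum_{j\geq 1}\deg B_j$. Let $m\leq N$ be the number of indices $j\geq 1$ with $\deg B_j\geq k_0$. We write $\ell=\ell'+\ell''$, where
\[\ell'=\sum_{j=1}^m\deg B_j\geq mk_0\quad\mbox{and}\quad\ell''=\sum_{j>m}\deg B_j.\]

We first impose the weaker condition $q\in\fa+t^{m+1}R$, which involves only the $m$-jet of $(E',x)$. These jets form a space of dimension $m(\nu+k)$, and the condition places the $m$-jet of $q$ in a linear space of dimension $mk-\ell'$. Since $p$ is fixed, the fibers of $q$ are fibers of the map induced by $\pi$ on $m$-jets. By (J3), Lemma~\ref{lem:model}(b) and (\ref{eq:eps}), they have dimension at most $(m+1)(\nu+\eps)$. The weaker condition therefore has codimension at least
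\begin{equation}\label{eq:first-stage}
 m(\nu+k)-(mk-\ell')-(m+1)(\nu+\eps)=\ell'-m\eps-\nu-\eps.
\end{equation}

Take an $m$-jet satisfying it, and extend the jet of $E'$ in any way. For $j>m$ we have $\deg L(-B_j)\geq 2g-1$, so $H^0(C,L)\to\OO_{B_j}$ is surjective. By Lemma~\ref{lem:layers}, $q$ maps $t^{m+1}\big(H^0(C,L)\otimes O\big)$ onto $t^{m+1}(R/\fa)$, which has length $\ell''$. Hence the extensions of the jet of $x$ for which $q\in\fa$ form an affine subspace of codimension $\ell''$. Adding this to (\ref{eq:first-stage}), we get a total codimension of at least $\ell-m\eps-\nu-\eps$. The conclusion follows since $m\leq\ell/k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct-chow}]
It remains to verify (\ref{eq:goal-y}). Let $\Sigma=J_N(\Delta_W)_0$. Since $\Delta_W$ is log canonical, (J1) shows that $\Sigma$ has codimension at least $N-2k$ in $J_N(W)_0$. For an $N$-jet $p$, let $\Sigma_p\subseteq tR/t^{N+1}R$ be the fiber of $\Sigma$, and let $\alpha(p)$ be its codimension. The fiber contains $0$ and is defined by $N$ equations, so $\alpha(p)\leq N$. For each integer $\alpha$, the jets $p$ with $\alpha(p)=\alpha$ form a constructible set of codimension at least $N-2k-\alpha$.

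We claim that $\Sigma_p$ is a finite union of subspaces of the form $(\fa\cap tR)/t^{N+1}R$, where $\fa$ is an ideal containing $t^{N+1}$. Let $\zeta_1,\dots,\zeta_k\in\CC[[t^{1/k!}]]$ be the roots of the polynomials $p_a$, listed with multiplicity, and write $q(\zeta_i)$ for the value of the corresponding $q_a$. The equation of $\Delta_W$ is $\prod_iq(\zeta_i)$. It vanishes modulo $t^{N+1}$ if and only if $q$ lies in one of the ideals
\[\fa_u=\{q\in R\ :\ \ord_tq(\zeta_i)\geq u_i\mbox{ for all }i\},\qquad u_i\in\tfrac{1}{k!}\mathbb{Z}_{\geq 0},\quad\sum_iu_i=N+1.\]
This proves the claim. Each of these subspaces has codimension at least $\alpha(p)$.

By Lemma~\ref{lem:model}(a), $J_N(\Delta)_y$ is the preimage of $\Sigma$. Lemma~\ref{lem:pullback} then shows that its fiber over $p$ has codimension at least $\lambda\cdot\alpha(p)-\nu-\eps$. Using $0<\lambda\leq 1$, we conclude that the codimension of $J_N(\Delta)_y$ in $J_N(Y)_y$ is at least
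\[\min_{0\leq\alpha\leq N}\big\{(N-2k-\alpha)+\lambda\alpha-\nu-\eps\big\}=\lambda N-(2k+\nu+\eps).\]
The last term does not depend on $N$, so (J2) yields (\ref{eq:goal-y}).
\end{proof}

\subsection{The multiplier ideals}\label{subsec:multiplier}

\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
If $\eps=0$ then $(\GG,\ZA)$ is log canonical by Theorem~\ref{thm:lct-chow}, and (\ref{eq:multiplier}) is Lemma~\ref{lem:grass}(b) with $r=d-g$. If $\eps>0$ then $\lct(\GG,\ZA)<1$. For $\lct(\GG,\ZA)\leq\lambda<1$, the ideal $\JJ(\Res^{\lambda})$ then has a zero on $\XA\setminus V(I)$ by (T1), so it is not a power of $I$.
\end{proof}

\end{document}
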